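\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title{Solvable groups with Sylow subgroups of class two are IYB:\\
a short proof, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ced\'o and Okni\'nski proved that a finite solvable group whose Sylow subgroups
have class at most two is the multiplicative group of a left brace, provided its
Sylow $2$-subgroups are abelian. Meng, Ballester-Bolinches and Jim\'enez-Seral
removed the proviso. Both proofs factor the group recursively into overlapping
nilpotent subgroups and glue braces along the overlaps. We give a short proof of
the stronger statement that treats each prime separately. It has no induction and
no overlapping factors, and it uses only textbook group theory.
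\end{abstract}

\section{Introduction}

All groups are finite. A \emph{left brace} is a group $G$ with a second operation
$+$ such that $(G,+)$ is an abelian group and
\begin{equation}\label{brace}
 g(x+y)=gx-g+gy\qquad(g,x,y\in G).
\end{equation}
A group is an \emph{involutive Yang--Baxter (IYB) group} if it admits such an
addition. Equivalently, it is the permutation group of a finite involutive
non-degenerate set-theoretic solution of the Yang--Baxter equation
\cite[Theorem 2.1]{CJR}. We prove the following.

\begin{theorem}
A finite solvable group whose Sylow subgroups all have nilpotency class at most
two is an IYB group.
\end{theorem}

This contains the main result of Ced\'o and Okni\'nski
\cite[Theorems 2.5 and 2.6]{CO}, which is the case where the order is odd or the
Sylow $2$-subgroups are abelian. As in \cite{CO}, the Feit--Thompson theorem
allows the word ``solvable'' to be omitted when the order is odd.

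\paragraph{Previous results.}
Nilpotent groups of class two are IYB \cite{AW,CJR}. Eisele \cite{E} extended this
to $N\rtimes H$, where $N$ has class two and $H$ is an IYB group of coprime order.
Solvable groups with abelian Sylow subgroups are IYB by Ben David and Ginosar
\cite{BDG} and Ced\'o, Jespers and Okni\'nski \cite{CJO}. After \cite{CO}, Meng,
Ballester-Bolinches and Jim\'enez-Seral weakened the hypothesis at the prime $2$
in \cite{MBJ1}, and proved the Theorem as stated above in \cite{MBJ2}.

Their proof streamlines that of \cite{CO} and is the simplest earlier proof we
know. It has four parts.
\begin{enumerate}
\item A factorization $G=N_1\cdots N_k$ into nilpotent subgroups is built
recursively, using relative system normalizers and the complementation theorem for
an abelian nilpotent residual \cite[Theorem 12]{MBJ1}.
\item A further induction shows that $(N_1\cdots N_i)\cap(N_{i+1}\cdots N_k)$
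centralizes $N_iN_{i+1}$ \cite[Lemma 15]{MBJ1}.
\item A theorem on gluing two braces along their intersection is iterated, with
an inductive hypothesis that keeps track of the socle \cite[Section 3]{MBJ2}.
\item Invariant braces are constructed on groups of class two
\cite[Section 2]{MBJ2}.
\end{enumerate}

\paragraph{What is new.}
Our contribution is a proof that eliminates parts 1--3. For each prime $p$ we
construct only a transitive affine action of $G$ on an abelian group of order
$|G|_p$. These actions need no compatibility with each other
(Lemma~\ref{primes}). They also need not be faithful, so we may factor out
$O_{p'}(G)$. In that quotient a single Frattini argument (Lemma~\ref{split})
reduces the problem to a normal Sylow subgroup, whatever the Fitting length of
$G$. What remains is the known coprime case of part 4, which we prove in full
(Lemma~\ref{normal}).

\paragraph{Notation and background.}
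We write $[x,y]=x^{-1}y^{-1}xy$ and $x^h=h^{-1}xh$. The $p$-part of $|X|$ is
$|X|_p$. The largest normal $p$-subgroup, $p'$-subgroup and nilpotent subgroup of
$X$ are $O_p(X)$, $O_{p'}(X)$ and $F(X)$. We use three classical facts, due to
Hall and Fitting \cite[Theorems 6.4.1, 6.1.3 and 5.2.3]{G}.
\begin{itemize}
\item[(F1)] A solvable group has Hall $p'$-subgroups, and they are all conjugate.
\item[(F2)] If $X$ is solvable, then $C_X(F(X))\le F(X)$.
\item[(F3)] If a $p'$-group $L$ acts by automorphisms on an abelian $p$-group $W$,
then $W=[W,L]\times C_W(L)$.
\end{itemize}

\section{The proof}

A map from a group $(A,+)$ to itself is \emph{affine} if it has the form
$a\mapsto t+\lambda(a)$ with $t\in A$ and $\lambda$ an endomorphism. Composites of
affine maps are affine. An action of $G$ on the set $A$ is \emph{affine} if every
element acts by an affine map, that is, if
\begin{equation}\label{affine}
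 g\cdot(a+a')=g\cdot a-g\cdot 0+g\cdot a'\qquad(g\in G,\ a,a'\in A).
\end{equation}

\begin{lemma}\label{primes}
Suppose that, for every prime $p$ dividing $|G|$, the group $G$ has a transitive
affine action on an abelian group $A_p$ of order $|G|_p$. Then $G$ is an IYB group.
\end{lemma}

\begin{proof}
The diagonal action of $G$ on $A=\prod_pA_p$ is affine. The stabilizer of $0\in A$
lies in the stabilizer of $0\in A_p$, so its index is divisible by $|G|_p$ for
every $p$. It is therefore trivial. Since $|A|=|G|$, the map $g\mapsto g\cdot0$ is
a bijection $G\to A$. If we identify $G$ with $A$ by this bijection, the action
becomes left multiplication and \eqref{affine} becomes \eqref{brace}.
\end{proof}

\begin{lemma}\label{split}
Let $G$ be solvable, with $O_{p'}(G)=1$ and with a Sylow $p$-subgroup $P$ of class
at most two. Then $G=V\rtimes M$, where $V$ is an abelian $p$-group and $M$ has a
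normal $p'$-subgroup $L$ such that $M/L$ has a normal Sylow $p$-subgroup.
\end{lemma}

\begin{proof}
If $X$ is any solvable group with $O_{p'}(X)=1$ and $T$ is a Sylow $p$-subgroup of
$X$, then $F(X)=O_p(X)\le T$. So $Z(T)$ centralizes $F(X)$, and (F2) gives
\begin{equation}\label{centre}
 Z(T)\le Z(O_p(X)).
\end{equation}

Put $W=Z(O_p(G))$ and define $K$ by $K/W=O_{p'}(G/W)$. By \eqref{centre} we have
$P'\le Z(P)\le W$, so the Sylow $p$-subgroup $PK/K$ of $G/K$ is abelian. Since
$O_{p'}(G/K)=1$, a second use of \eqref{centre} shows that $PK/K=O_p(G/K)$. Thus
$G/K$ has a normal Sylow $p$-subgroup.

Let $L$ be a Hall $p'$-subgroup of $K$, so that $K=WL$, and put
\[
 M=N_G(L),\qquad V=[W,L].
\]
By (F1) every $G$-conjugate of $L$ is a $K$-conjugate of $L$, so $G=KM=WM$. Also
$W\cap M=C_W(L)$, because $[W\cap M,L]\le W\cap L=1$. Now (F3) reads
$W=V\times(W\cap M)$, whence $G=VM$ and $V\cap M=1$. As $M$ normalizes $W$ and
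$L$, it normalizes $V$. Hence $G=V\rtimes M$.

Finally, $(M\cap K)/L$ is a normal $p$-subgroup of $M/L$ with quotient
$M/(M\cap K)\cong G/K$. Since $G/K$ has a normal Sylow $p$-subgroup, so does $M/L$.
\end{proof}

\begin{lemma}\label{normal}
Let $X=S\rtimes H$, where $S$ is a $p$-group of class at most two and $H$ is a
$p'$-group. Then $X$ has a transitive affine action on an abelian group of order
$|S|$.
\end{lemma}

\begin{proof}
Call a map $S\times S\to S'$ \emph{bilinear} if it is a homomorphism in each
variable. Since $S'\le Z(S)$, the commutator is bilinear, and every bilinear map
has central values that depend only on the cosets of its arguments modulo $S'$.
We first find a bilinear map $b$ such that, for all $x,y\in S$ and $h\in H$,
\[
 \text{(i)}\quad b(x,y)\,b(y,x)^{-1}=[y,x],
 \qquad\qquad
 \text{(ii)}\quad b(x^h,y^h)=b(x,y)^h.
\]
If $|S'|$ is odd, as it always is under the hypotheses of
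\cite[Theorems 2.5 and 2.6]{CO}, we can take $b(x,y)=[y,x]^{1/2}$.

In general, write $S/S'$ as a direct product of cyclic groups, and let
$x_1,\dots,x_n$ denote the components of $xS'$. The bilinear map
$b_0(x,y)=\prod_{i<j}[y_i,x_j]$ satisfies (i), since $[y_i,x_i]=1$ and so
\[
 b_0(x,y)\,b_0(y,x)^{-1}=\prod_{i<j}[y_i,x_j][y_j,x_i]
 =\prod_{i,j}[y_i,x_j]=[y,x].
\]
Choose an integer $r$ with $r|H|\equiv1\pmod{|S'|}$ and put
\[
 b(x,y)=\Bigl(\prod_{k\in H}b_0(x^k,y^k)^{k^{-1}}\Bigr)^{r}.
\]
Each of the $|H|$ factors is bilinear and satisfies (i). By the choice of $r$, the
same is true of $b$. Reindexing the product for $b(x^h,y^h)$ by $hk$ gives (ii).

Now define $x+y=xy\,b(x,y)$ on $S$. This operation is commutative by (i), because
$yx=xy[y,x]$. It is associative, because both bracketings of $x+y+z$ equal
$xyz\,b(x,y)b(x,z)b(y,z)$. Its zero is $1$, and the negative of $x$ is
$x^{-1}b(x,x)$. So $(S,+)$ is an abelian group.

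The group $X$ acts transitively on $S$ by $(sh)\cdot x=s\,hxh^{-1}$. Conjugation
by $h\in H$ is additive by (ii). Left multiplication by $s\in S$ is affine, since
$\lambda_s(x)=x\,b(s,x)^{-1}$ satisfies
\[
 sx=s+\lambda_s(x),\qquad
 \lambda_s(x+y)=xy\,b(x,y)\,b(s,x)^{-1}b(s,y)^{-1}=\lambda_s(x)+\lambda_s(y).
\]
Hence the action is affine.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $G$ be the group and fix a prime $p$. The quotient $\bar G=G/O_{p'}(G)$ has
$O_{p'}(\bar G)=1$, and its Sylow $p$-subgroups are isomorphic to those of $G$.
Write $\bar G=V\rtimes M$, with $L\trianglelefteq M$ as in Lemma~\ref{split}.
The normal Sylow $p$-subgroup of $M/L$ has class at most two, and it has a
complement by (F1). So by Lemma~\ref{normal} the group $M$ acts, through $M/L$,
transitively and affinely on an abelian group $B$ of order $|M|_p$.

Let $\bar G$ act on the abelian group $A_p=V\times B$ by
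\[
 (vm)\cdot(w,a)=(v\,mwm^{-1},\ m\cdot a)\qquad(v,w\in V,\ m\in M,\ a\in B).
\]
This is the product of the usual affine action of $V\rtimes M$ on $V$ and the
action of $\bar G/V\cong M$ on $B$, so it is an affine action. It is transitive
because $(vm)\cdot(1,0)=(v,m\cdot0)$. Moreover $|A_p|=|V|\,|M|_p=|G|_p$.
Letting $G$ act through $\bar G$, we obtain the hypothesis of Lemma~\ref{primes}
for the prime $p$. As $p$ was arbitrary, $G$ is an IYB group.
\end{proof}

\paragraph{Sources of the ingredients.}
The correspondence between braces and regular affine actions is standard
\cite{CJR,GV}, and Lemma~\ref{primes} is an easy consequence for which we claim no
novelty. Related criteria, for Sylow systems and for factorized groups, appear in
\cite{R} and \cite{Note}; we have seen only excerpts of the latter. The inclusion
\eqref{centre} is a familiar consequence of \cite[Lemma 1.2.3]{HH}.
Lemma~\ref{normal} is essentially Eisele's result \cite{E}. In its proof, the
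square-root formula goes back to Baer \cite{B}, the use of a bilinear map to Ault
and Watters \cite{AW}, and the averaging of $b_0$ appears in
\cite[Section 2]{MBJ2}. Adjoining $V$ in the last step is the semidirect product
construction of \cite[Theorem 3.3]{CJR}, applied to actions.

\section{Skew braces}

A \emph{skew left brace} \cite{GV} is defined by \eqref{brace} without requiring
$(G,+)$ to be abelian. It has \emph{nilpotent type} if $(G,+)$ is nilpotent.
Ced\'o and Okni\'nski also showed that groups with a Sylow tower, and solvable
groups with Sylow subgroups of class at most two, are multiplicative groups of
such skew braces \cite[Theorems 3.3 and 3.5]{CO}. Because our proof treats the
primes independently, it gives a common generalization.

\begin{corollary}
Let $G$ be solvable. Suppose that for each prime $p$ either \textup{(a)} the Sylow
$p$-subgroups of $G$ have class at most two, or \textup{(b)} $G/O_{p'}(G)$ has a
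normal Sylow $p$-subgroup. Then $G$ is the multiplicative group of a skew left
brace of nilpotent type.
\end{corollary}

\begin{proof}
In case (a), take $A_p$ as in the proof of the Theorem, which used the class
hypothesis only at $p$. In case (b), write $G/O_{p'}(G)=S\rtimes H$ with $S$ the
Sylow $p$-subgroup, and let $A_p$ be $S$ with $x+y=xy$. The action
$(sh)\cdot x=s\,hxh^{-1}$ is transitive and affine. The proof of
Lemma~\ref{primes} does not use commutativity, so it yields a skew left brace on
$G$ whose additive group is the nilpotent group $\prod_pA_p$.
\end{proof}

A group with a Sylow tower satisfies (b) for every $p$, since it has a normal
$p'$-subgroup modulo which the Sylow $p$-subgroup is normal.

\end{document}
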